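\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\OU}{\Omega_U}
\newcommand{\tL}{\widetilde\Lambda}

\begin{document}

\title[Simple $\Z/p$-actions up to cobordism]
{A short proof of the cobordism classification of manifolds with a simple
$\Z/p$-action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. An action of $\Z/p$ on a stably complex manifold is
\emph{simple} when the normal bundles of the fixed submanifolds are
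equivariantly trivial. Answering a question of Buchstaber and Novikov, Panov
proved that a cobordism class contains a manifold with such an action exactly
when $p$ divides every characteristic number $s_\omega$ for which all parts
of $\omega$ are multiples of $p-1$. We give a short direct proof. Necessity
comes down to the fact that a non-constant polynomial in $t^{-1}+\cdots$ has
a pole at $t=0$. Sufficiency follows from computing one characteristic number
of explicit towers of bundles built from $\C P^1$ and $\C P^2$. Neither step
uses the bordism of free actions or formal groups. We also recover Panov's
descriptions of these classes by the coefficients of the universal formal
group law and by $K$-theory characteristic numbers.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime, and manifolds are smooth and closed but need
not be connected. A \emph{stably complex structure} on $M$ is a complex
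structure on a bundle $TM\oplus\R^l$. Actions are required to preserve it,
the action on $\R^l$ being trivial. Let $G$ be the circle $S^1\subset\C^*$ or
its subgroup $\Z/p$. Every component $F$ of the fixed set $M^G$ is then
stably complex, and its normal bundle $\nu_F$ is a complex $G$-bundle. We
write $\C_w$ for the line on which $g\in G$ acts as multiplication by $g^w$.

\begin{definition}
An action of $G$ on $M$ is \emph{simple} if for each fixed component $F$
there is an isomorphism of complex $G$-bundles
$$
  \nu_F\cong F\times(\C_{w_1}\oplus\dots\oplus\C_{w_m}),\qquad m\ge1.
$$
The number $m$ and the \emph{weights} $w_j$ may depend on $F$. The weights
are non-zero integers if $G=S^1$, and non-zero residues modulo $p$ if
$G=\Z/p$.
\end{definition}

For $G=\Z/p$ this is the notion used in \cite[\S2]{P}. The condition $m\ge1$,
which is implicit there, excludes trivial actions.

We give a new proof of Panov's theorem \cite{P}, which identifies the classes
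in the complex cobordism ring $\OU$ that contain a manifold with a simple
$\Z/p$-action. The answer in characteristic numbers is
theorem~\ref{main}, with its $p$-local form in corollary~\ref{local}; these
are corollary~4.3 and theorem~4.2 of \cite{P}. The answer in terms of the
formal group law is theorem~\ref{power} and corollary~\ref{withoutp}, which
contain corollary~3.2 and theorem~3.1 of \cite{P}. The proof also exhibits
complex manifolds with simple actions which, together with $p$, generate the
ideal of all such classes.

Conner and Floyd \cite{CF1} treated the case in which fixed components of
equal dimension have equal weights. Kasparov \cite{Ka} obtained the first
results for arbitrary weights, and Buchstaber and Novikov \cite{BN} posed the
general problem. The only earlier solution known to us is Panov's. It starts
from a presentation of the bordism module $U_*(B\Z/p)$, the formula for the
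classes of lens spaces in it, and the values of a realization homomorphism on
the relations. These reduce the problem to an ideal generated by coefficients
of formal power series. The generators are then thinned out by an induction
on commutation identities, and the outcome is translated into characteristic
numbers.

The proof of theorem~\ref{main} dispenses with both the reduction and the
induction. Its two outside inputs are Borel's localization theorem in
ordinary cohomology and the Milnor--Novikov theorem on the structure of
$\OU$. Formal groups and the Stong--Hattori theorem are needed only for the
statements that mention them.

The tools are classical. Relations among fixed point data have long been
obtained from the absence of poles in a localization formula, see for
instance \cite{D1}. The construction $\Gamma$ of section~\ref{gens} goes back
to Conner and Floyd. Kosniowski \cite{Ko} and Sinha \cite[\S3]{Si} applied it
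to projective spaces to generate equivariant bordism rings, and the
description of its fixed set can be found there. Determining an ideal by
placing actions on polynomial generators is also a method of \cite{CF1}; see
\cite{H} for a recent use. Our lemma~\ref{criterion} condenses the
triangularity argument of \cite[\S4]{P}. What we add is the direct proof of
necessity, and the observation that $\Gamma$, applied to $\C P^1$ and
$\C P^2$ alone, gives simple actions on all the generators required,
including those of complex dimension $p^r-1$.

\section{The genus $\varphi$ and the fixed point formula for a simple action}

Let $R$ be a commutative ring and $Q(x)=1+\sum_{i\ge1}b_ix^i\in R[[x]]$. The
\emph{genus} of $Q$ is the ring homomorphism $\varphi_Q\colon\OU\to R$ given
by
\begin{equation}\label{genus}
  \varphi_Q(M^{2n})=\Bigl\langle\prod_iQ(x_i),[M]\Bigr\rangle
  =\sum_{\omega}s_\omega(M)\,b_\omega .
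\end{equation}
Here the $x_i$ are the Chern roots of the stable tangent bundle,
$\omega=(i_1,\dots,i_r)$ runs over the partitions of $n$, and
$b_\omega=b_{i_1}\cdots b_{i_r}$. The integers $s_\omega(M)$ are the
\emph{cohomological characteristic numbers}; in particular
$s_n(M)=\langle\sum x_i^n,[M]\rangle$. As in \cite{P}, the classes of real
dimension $2n$ form the group $\OU^{-2n}$.

We use two choices of $Q$. The first is $Q=1+x^n$ over $\Q$, with $n\ge1$.
Its genus vanishes in dimensions strictly between $0$ and $2n$ and equals
$s_n$ in dimension $2n$. The second is
\begin{equation}\label{Q}
  Q(x)=1+b_{p-1}x^{p-1}+b_{2(p-1)}x^{2(p-1)}+\cdots
\end{equation}
over the polynomial ring $B=\Fp[b_{p-1},b_{2(p-1)},\dots]$. We denote its
genus by $\varphi\colon\OU\to B$. Call a partition \emph{divisible by $p-1$}
if each of its parts is. By \eqref{genus}, a class $\sigma\in\OU^{-2n}$ lies
in $\ker\varphi$ if and only if $s_\omega(\sigma)\equiv0\pmod p$ for all
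partitions $\omega$ of $n$ divisible by $p-1$.

Put $K=\Q$ if $G=S^1$, and $K=\Fp$ if $G=\Z/p$. Let
$H_G^*(X)=H^*(EG\times_GX;K)$. The even part of $H_G^*(\mathrm{pt})$ is
$K[t]$, where $t=c_1(\C_1)$. Borel's localization theorem
\cite[Ch.~III, \S3]{D2} states that, for a closed $G$-manifold $M$, the
restriction $H_G^*(M)\to H_G^*(M^G)$ becomes an isomorphism when $t$ is
inverted. We recall the usual consequence (cf.~\cite[\S3]{AB}).

\begin{proposition}
Let $G$ act simply on $M^{2n}$, and let $R$ be a $K$-algebra. Then the
following identity of Laurent series over $R$ holds:
\begin{equation}\label{loc}
  \sum_F\varphi_Q(F)\prod_{j=1}^m\frac{Q(w_jt)}{w_jt}=\varphi_Q(M)+O(t).
\end{equation}
\end{proposition}

\begin{proof}
Let $i_F\colon F\to M$ be the inclusion. The equivariant Euler class of
$\nu_F$ is $e_F=\prod_j(w_jt)$, a unit of $K[t,t^{-1}]$. For
$\xi\in H_G^*(M)$ of even degree, the classes $\xi$ and
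$\sum_Fi_{F*}(\xi|_F)/e_F$ have the same restriction to $M^G$. They therefore
agree once $t$ is inverted, and
$$
  \sum_F\frac1{e_F}\int_F\xi|_F=\int_M\xi .
$$
Extend scalars to $R$ and apply this to each homogeneous component of
$\prod_iQ(x_i)$, where the $x_i$ are now the equivariant Chern roots. Over
$F$ these are the ordinary Chern roots of $F$ together with
$w_1t,\dots,w_mt$. This gives the left side of \eqref{loc}. Over $M$, the
component of degree $2d$ integrates to $0$ if $d<n$, to $\varphi_Q(M)$ if
$d=n$, and to a multiple of $t^{d-n}$ if $d>n$.
\end{proof}

\section{Generator sets for the ideal $\ker\varphi$}\label{gens}

Call a class $a\in\OU^{-2n}$, $n\ge1$, a \emph{$p$-generator} if
$$
  \begin{cases}
    s_n(a)\not\equiv0\pmod{p^2}&\text{when $n+1$ is a power of $p$},\\
    s_n(a)\not\equiv0\pmod p&\text{otherwise}.
  \end{cases}
$$
The Milnor--Novikov theorem \cite[Ch.~VII]{St}, reduced modulo $p$, says that
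$p$-generators $a_n\in\OU^{-2n}$ exist for all $n\ge1$, and that for any
choice of them $\OU/p\OU$ is the polynomial ring $\Fp[a_1,a_2,\dots]$. Put
$$
  N=\{\,n\ge1:\ p-1\nmid n,\ \text{or $n+1$ is a power of $p$}\,\}.
$$

\begin{lemma}\label{criterion}
Suppose that a $p$-generator $a_n\in\ker\varphi$ of dimension $2n$ is given
for each $n\in N$. Then these classes and $p$ generate the ideal
$\ker\varphi$.
\end{lemma}

\begin{proof}
Choose any $p$-generators $a_n$ for $n\notin N$. The genus $\varphi$ factors
through
$$
  \OU/(p,\ a_n:n\in N)=\Fp[\,a_n:n\notin N\,].
$$
If $n\notin N$, then $p-1$ divides $n$, and $s_n(a_n)\ne0$ in $\Fp$. By
\eqref{genus},
$$
  \varphi(a_n)=s_n(a_n)\,b_n+(\text{a polynomial in the $b_i$ with $i<n$}).
$$
Each of these elements involves a variable absent from the preceding ones, so
they are algebraically independent. Hence $\varphi$ is injective on the
quotient.
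\end{proof}

We shall produce two families of $p$-generators. For both we use the
congruences
\begin{equation}\label{arith}
\begin{aligned}
  k^{n+1}-k&\not\equiv0\pmod p
    &&\text{if $p-1\nmid n$ and $k$ is a primitive root mod $p$},\\
  k^{n+1}-k&\equiv-p\pmod{p^2}
    &&\text{if $n+1=p^r$, $r\ge1$, and $k\in\{p-1,p\}$}.
\end{aligned}
\end{equation}
The second line holds because $(p-1)^{p^r}\equiv-1$ and $p^{p^r}\equiv0$
modulo $p^2$. In either case, a class with $s_n=\pm(k^{n+1}-k)$ is a
$p$-generator.

\begin{proposition}\label{towers}
For each $n\in N$, some $p$-generator in $\OU^{-2n}$ is the class of a
complex manifold with a simple $\Z/p$-action.
\end{proposition}

\begin{proof}
Let $M$ be a compact complex manifold of complex dimension $d\ge1$ with a
holomorphic $\C^*$-action. Glue two copies of $\C\times M$ by the map
$(z,y)\mapsto(z^{-1},z^{-1}\cdot y)$, $z\ne0$. The result is a bundle
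$\Gamma M$ over $\C P^1$ with fibre $M$. The formulae
$$
  g(z,y)=(gz,g\cdot y)\ \text{ on the first copy},\qquad
  g(z,y)=(g^{-1}z,y)\ \text{ on the second}
$$
agree under the gluing and define a $\C^*$-action on $\Gamma M$, so the
construction can be iterated. For $G=S^1$ or $\Z/p$, the fixed components of
$\Gamma M$ lie over $z=0$. In the first copy they are the components $F$ of
$M^G$, with normal bundles $\nu_F\oplus\C_1$. In the second copy the whole
fibre $M$ is fixed, with normal bundle $M\times\C_{-1}$. Thus \emph{if $G$
acts simply on $M$, it acts simply on $\Gamma M$.}

Suppose that $S^1$ has finitely many fixed points on $M$, and let $n\ge d$.
Apply \eqref{loc} to the circle action on $\Gamma^{n-d}M$, with $Q=1+x^n$.
Fixed components of positive dimension contribute nothing, since their real
dimension is less than $2n$. The isolated fixed points are those of $M$, with
their weights $w_1,\dots,w_d$ supplemented by $n-d$ ones. The coefficient of
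$t^{-n}$ gives $\sum1/(w_1\cdots w_d)=0$, and the constant term then gives
\begin{equation}\label{sn}
  s_n(\Gamma^{n-d}M)
  =\sum\frac{w_1^n+\dots+w_d^n+(n-d)}{w_1\cdots w_d}
  =\sum\frac{w_1^n+\dots+w_d^n}{w_1\cdots w_d},
\end{equation}
where the sums run over the fixed points of $M$.

Let $n$ be odd. Take $M=\C P^1$ with the action $(z_0:gz_1)$. Both $S^1$ and
$\Z/p$ have two fixed points, with weights $1$ and $-1$. So $\Z/p$ acts
simply on $X_n=\Gamma^{n-1}\C P^1$, and $s_n(X_n)=2$ by \eqref{sn}. Hence
$[X_n]$ is a $p$-generator.

Let $n$ be even. For $1\le j\le p-2$ take $M=\C P^2$ with the action
$(z_0:gz_1:g^{j+1}z_2)$. Both $S^1$ and $\Z/p$ have three fixed points, with
weights $(1,j+1)$, $(-1,j)$ and $(-j-1,-j)$. So $\Z/p$ acts simply on
$Y_{n,j}=\Gamma^{n-2}\C P^2$, and by \eqref{sn}
\begin{align*}
  s_n(Y_{n,j})
  &=\frac{1+(j+1)^n}{j+1}-\frac{1+j^n}{j}+\frac{(j+1)^n+j^n}{j(j+1)}\\
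  &=\frac{(j+1)^{n+1}-j^{n+1}-1}{j(j+1)}.
\end{align*}
For $2\le k\le p-1$, form the disjoint union of $j(j+1)$ copies of $Y_{n,j}$
for each $j=1,\dots,k-1$. Its number $s_n$ telescopes to $k^{n+1}-k$. By
\eqref{arith} we get a $p$-generator by taking $k$ to be a primitive root if
$p-1\nmid n$, and $k=p-1$ if $n+1$ is a power of $p$.
\end{proof}

This is all that theorem~\ref{main} requires. The second family of
$p$-generators comes from the formal group law of geometric cobordisms,
$\mathcal F(u,v)=u+v+\sum_{i,j\ge1}\gamma_{ij}u^iv^j$. Write its $k$-th
power, $k\ge1$, as
$$
  [u]_k=ku+\sum_{n\ge1}\alpha_n^{(k)}u^{n+1},\qquad
  \alpha_n^{(k)}\in\OU^{-2n}.
$$
In the notation of \cite{P}, $\tL(1)\subset\OU$ is the ideal generated by all
the $\alpha_n^{(k)}$, and $\tL_p(1)=\tL(1)+p\OU$.

By the Mishchenko--Novikov formula (\cite{N}; see also
\cite[Appendix~E]{BP}), the genus $\varphi_Q$ takes $\mathcal F(u,v)$ to
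$f(f^{-1}(u)+f^{-1}(v))$, where $f(x)=x/Q(x)$. This is usually stated over
$\Q$-algebras, and it follows over every ring from the universal case
$R=\Z[b_1,b_2,\dots]$. Consequently
\begin{equation}\label{kser}
  \varphi_Q([u]_k)=f\bigl(kf^{-1}(u)\bigr).
\end{equation}
Fix any positive integer $q$ that is a primitive root modulo $p$, and put
$$
  \alpha_n=\begin{cases}
    \alpha_n^{(q)}&\text{if }p-1\nmid n,\\
    \alpha_n^{(p)}&\text{if }p-1\mid n.
  \end{cases}
$$

\begin{theorem}\label{power}
The ideal $\tL_p(1)$ equals $\ker\varphi$, and it is generated by $p$ and the
$\alpha_n$ with $n\in N$.
\end{theorem}

\begin{proof}
For the series \eqref{Q}, every exponent occurring in $f(x)$ is congruent to
$1$ modulo $p-1$. Hence $f(kx)=kf(x)$ for all integers $k$, and \eqref{kser}
gives $\varphi([u]_k)=ku$. Thus $\tL_p(1)\subset\ker\varphi$.

For $Q=1+x^n$ we have $f(x)=x-x^{n+1}+\cdots$ and
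$f^{-1}(u)=u+u^{n+1}+\cdots$, so \eqref{kser} gives
$s_n(\alpha_n^{(k)})=k-k^{n+1}$. By \eqref{arith}, $\alpha_n$ is a
$p$-generator for each $n\in N$. Lemma~\ref{criterion} now shows that
$\ker\varphi=(p,\ \alpha_n:n\in N)\subset\tL_p(1)$.
\end{proof}

The next statement is not used later. We include it so that theorem~3.1 of
\cite{P} is recovered as well. Here $\Z_{(p)}$ is the localization of $\Z$ at
the prime $p$.

\begin{corollary}\label{withoutp}
The $\alpha_n$, $n\ge1$, generate the ideal $\tL(1)\otimes\Z_{(p)}$ of
$\OU\otimes\Z_{(p)}$.
\end{corollary}

\begin{proof}
Let $A$ be the ideal they generate. By theorem~\ref{power} and homogeneity,
$\alpha_n^{(k)}\in A+p\OU^{-2n}$. The $\gamma_{ij}$ generate the ring $\OU$
\cite{Q}, so it suffices to show that $p\gamma_{ij}\in A$.

Work modulo $A$. Suppose that $[u]_p=pu+cu^{n+1}+\cdots$ with $n\ge1$ and
$c\ne0$. Then $p-1\nmid n$, so $[u]_q$ has no term in $u^{n+1}$. Comparing
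the coefficients of $u^{n+1}$ in $[[u]_q]_p=[[u]_p]_q$ gives $q^{n+1}c=qc$.
By \eqref{arith} this forces $c=0$, a contradiction. Hence $[u]_p=pu$, and so
$p\mathcal F(u,v)=\mathcal F(pu,pv)$. This says that
$p(1-p^{i+j-1})\gamma_{ij}=0$, and $1-p^{i+j-1}$ is a unit of $\Z_{(p)}$.
\end{proof}

\section{Characteristic numbers of manifolds with a simple action of $\Z/p$,
and some corollaries}

\begin{theorem}\label{main}
A class $\sigma\in\OU^{-2n}$ contains a manifold with a simple $\Z/p$-action
if and only if $s_\omega(\sigma)\equiv0\pmod p$ for every partition $\omega$
of $n$ divisible by $p-1$, that is, if and only if $\varphi(\sigma)=0$.
\end{theorem}

\begin{proof}
(a) Necessity.
Let $\Z/p$ act simply on $M$. The series \eqref{Q} satisfies $Q(wt)=Q(t)$ for
every $w\in\Fp^*$. With $z=Q(t)/t=t^{-1}+\cdots$, formula \eqref{loc}
therefore reads
$$
  \sum_F\frac{\varphi(F)}{w_1\cdots w_m}\,z^m=\varphi(M)+O(t).
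$$
The left side is a polynomial in $z$ over $B$ with no constant term. If this
polynomial were non-zero, of degree $d\ge1$ say, its leading coefficient
would be the coefficient of $t^{-d}$ on the left. The right side has no pole.
So the polynomial is zero, and $\varphi(M)=0$.

\smallskip
(b) Sufficiency.
Disjoint unions of simple actions are simple. So is the product of a simple
action with the trivial action on any stably complex manifold. Hence the
classes containing a manifold with a simple $\Z/p$-action are precisely the
homogeneous elements of a graded ideal $I\subset\OU$. This ideal contains
$p$, the class of a free orbit. By proposition~\ref{towers} it contains a
$p$-generator for each $n\in N$. These lie in $\ker\varphi$ by (a), so
$\ker\varphi\subset I$ by lemma~\ref{criterion}.
\end{proof}

\begin{remark}
For $n\ge1$ the manifold may be taken connected. Free orbits are dense, so we
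can choose points $x,y$ in different components and in different free orbits.
Forming connected sums at the $p$ pairs $(gx,gy)$ lowers the number of
components and changes neither the cobordism class nor a neighbourhood of the
fixed set.
\end{remark}

Theorems \ref{power} and \ref{main} together give $I=\ker\varphi=\tL_p(1)$.
To pass to the $p$-local statement, recall that an element
$\sigma\in\OU^{-2n}\otimes\Q$ has finitely many $K$-theory characteristic
numbers, indexed by the partitions of $0,1,\dots,n$. The Stong--Hattori
theorem \cite{CF2,St} says that $\sigma\in\OU$ if and only if all of them are
integers. In \cite{P} the following result is stated for those $\sigma$ whose
cohomological characteristic numbers lie in $\Z_{(p)}$.

\begin{corollary}\label{local}
For $\sigma\in\OU^{-2n}\otimes\Q$ the following conditions are equivalent:
\begin{enumerate}
\item $\sigma\in\tL_p(1)\otimes\Z_{(p)}$;
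\item for some integer $e$ prime to $p$, $e\sigma$ is the class of a manifold
with a simple $\Z/p$-action;
\item the $K$-theory characteristic numbers of $\sigma$ lie in $\Z_{(p)}$,
and $s_\omega(\sigma)\in p\Z_{(p)}$ for every partition $\omega$ of $n$
divisible by $p-1$.
\end{enumerate}
If they hold and $\sigma\in\OU$, one can take $e=1$.
\end{corollary}

\begin{proof}
None of the conditions changes when $\sigma$ is multiplied by an integer
prime to $p$. Each implies that some such multiple lies in $\OU$, the third
by the Stong--Hattori theorem. So we may assume $\sigma\in\OU$. Since
$I=\ker\varphi=\tL_p(1)$ and $B$ is an $\Fp$-algebra, each condition then
says that $\varphi(\sigma)=0$, which means $\sigma\in I$.
\end{proof}

\begin{corollary}[Kasparov \cite{Ka}]
If $0<2n\le4p-6$, then every class in $\OU^{-2n}$ contains a manifold with a
simple $\Z/p$-action.
\end{corollary}

\begin{proof}
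The numbers $1,\dots,2p-3$ all belong to $N$. So the ring
$\OU/I=\Fp[\,a_n:n\notin N\,]$ is zero in these dimensions.
\end{proof}

The bound is sharp, because $s_{2p-2}(\C P^{2p-2})=2p-1$ is prime to $p$.

Finally, the proof shows that $I$ is generated by $p$ and the classes of the
manifolds $X_n$ and $Y_{n,j}$, on which the $\Z/p$-action extends to a simple
action of the circle. For example, when $p=3$ the ideal $I$ consists of the
classes whose Pontryagin numbers are all divisible by $3$. It is generated by
$3$, the $X_n$ with $n$ odd, and the $Y_{n,1}$ with $n=3^r-1$, $r\ge1$, for
which $s_n(Y_{n,1})=2^n-1$.

\end{document}
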